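\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{assumpA}{Assumption A}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Gt}{\widetilde G}

\begin{document}
\title[Circle actions with three fixed components]{Circle actions on K\"ahler manifolds with three fixed components: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a holomorphic Hamiltonian circle action on a compact K\"ahler manifold which has three fixed components, with the minimum and the maximum of the moment map being points. H.~Li proved that the manifold is equivariantly biholomorphic, and equivariantly symplectomorphic, to a complex projective space or to a Grassmannian of oriented $2$-planes. We give a short proof which writes down the biholomorphism in linear coordinates at the minimum. It needs neither equivariant cohomology nor the Kobayashi--Ochiai theorem.
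\end{abstract}

\maketitle

\section{Introduction}

A compact Hamiltonian $S^1$-manifold with a small fixed point set tends to resemble one of a few K\"ahler manifolds. Results of this kind were obtained in \cite{T, M} in dimension six, and in \cite{LT} for actions with two fixed components. In \cite{Li}, Li identified the manifold itself in the following situation.

\begin{assumpA}
The circle acts holomorphically on a connected compact K\"ahler manifold $(M,\omega)$ of complex dimension $n$, with moment map $\phi\colon M\to\R$. There are three fixed components $X$, $Y$ and $Z$, and the minimum $X$ and the maximum $Z$ of $\phi$ are single points.
\end{assumpA}

The action is not required to be effective. The \emph{standard actions} are those of the next two examples. In both, the standard K\"ahler form is induced by the Fubini--Study form, and is understood up to a positive constant factor.

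\begin{example}\label{ex1}
For $n\geq 2$ and positive integers $l$ and $l'$, the circle acts on $\CP^n$ by
$$\lambda\cdot[z_0:\dots:z_n]=[z_0:\lambda^l z_1:\dots:\lambda^l z_{n-1}:\lambda^{l+l'}z_n].$$
The middle fixed component is $\{z_0=z_n=0\}$. Its normal weights are $(-l,l')$.
\end{example}

\begin{example}\label{ex2}
For $n\geq 3$ and a positive integer $l$, the circle acts on the quadric $Q^n=\{2z_0z_{n+1}=z_1^2+\dots+z_n^2\}\subset\CP^{n+1}$ by
$$\lambda\cdot[z_0:\dots:z_{n+1}]=[z_0:\lambda^l z_1:\dots:\lambda^l z_n:\lambda^{2l}z_{n+1}].$$
The middle fixed component is $Q^n\cap\{z_0=z_{n+1}=0\}$. Its normal weights are $(-l,l)$. After a unitary change of coordinates, $Q^n=\{\sum\xi_j^2=0\}$. Sending an oriented plane with positive orthonormal basis $(a,b)$ to $[a+ib]$ identifies the Grassmannian $\Gt_2(\R^{n+2})$ of oriented $2$-planes with this quadric. The action is then induced by the rotations of one coordinate plane of $\R^{n+2}$.
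\end{example}

We prove the two main results of \cite{Li}, which are Theorems 1.4 and 1.5 there.

\begin{theorem}\label{biho}
If Assumption A holds, there is an $S^1$-equivariant biholomorphism from $M$ onto $\CP^n$ with $n\geq2$, or onto $\Gt_2(\R^{n+2})$ with $n\geq3$, where the target carries a standard action.
\end{theorem}

\begin{theorem}\label{symp}
If Assumption A holds, there is also an $S^1$-equivariant symplectomorphism from $M$ onto the same target, with its standard K\"ahler form.
\end{theorem}

The proof in \cite{Li} first finds the weights and $c_1(M)$. It does so by equivariant cohomology, localization, results of \cite{LT}, and a case by case study of the isotropy submanifolds. It then applies the theorem of Kobayashi and Ochiai \cite{KO}, and makes the resulting embedding equivariant by lifting the action to a line bundle. The first of these steps is valid for symplectic manifolds which are not assumed K\"ahler. We neither use nor reprove that separate statement. In the K\"ahler case, the weights and $c_1(M)$ can be read off from Theorem~\ref{biho}.

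Our proof replaces all these steps by the study of one polynomial. The points which flow down to $X$ form a copy of $\C^n$. Those among them which do not flow up to $Z$ form a hypersurface $\{f=0\}$. Comparing $f$ with its counterpart at $Z$ gives the weight of $f$, and this forces $f$ to be a coordinate or a nondegenerate quadratic form. The biholomorphism is then $[1:x_1:\dots:x_m:f]$, where $x_1,\dots,x_m$ are the coordinates other than $f$. The tools are local linearization, Laurent series, and the extension theorems of Hartogs and Remmert--Stein. Theorem~\ref{symp} follows from Theorem~\ref{biho} by Moser's method, exactly as in \cite{Li}.

\smallskip

Related classifications are known for $\C^*$-actions on projective manifolds. Romano and Wi\'sniewski \cite{RW} use adjunction theory to treat actions with isolated extrema whose general orbit has small degree; see also \cite{BWW}. Occhetta and Sol\'a Conde \cite[Section 3]{OS} use birational geometry to treat actions with three critical levels, an isolated extremum, and no nontrivial finite stabilizers. Assumption A imposes no condition on degrees or stabilizers. Like these authors, we work with the cells of Bia{\l}ynicki-Birula \cite{BB}. Our comparison of two polynomials is an elementary form of the fact that the divisor at infinity of either open cell generates the Picard group; compare \cite[Section 1.2]{RW}. Embeddings by homogeneous polynomials on an open cell are central to the work of Fu and Hwang \cite{FH}. For the quadric, our map is the classical inverse stereographic projection.

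\section{Some preliminary results}

Assumption A is in force throughout. We use two classical theorems of complex analysis, for which see \cite{GR}.
\begin{itemize}
\item (Hartogs) On a complex manifold, holomorphic functions extend across analytic subsets of codimension at least $2$. In particular, they have no isolated zeros in dimension at least $2$.
\item (Remmert--Stein) If $n\geq2$, the closure of a closed analytic hypersurface of a punctured ball in $\C^n$ is an analytic hypersurface of the ball.
\end{itemize}

\subsection{The gradient flow}

The following facts are standard for circle actions on compact K\"ahler manifolds \cite{Fr, CS, A}.

\begin{enumerate}
\item The action extends to a holomorphic action of $\C^*$. With a suitable sign convention, $s\mapsto e^s\cdot p$ is the gradient flow of the Morse--Bott function $\phi$. As $t>0$ tends to $0$ or $\infty$, the point $t\cdot p$ tends to a fixed point $p_-$ or $p_+$ respectively. If $p$ is not fixed, then $\phi(p_-)<\phi(p)<\phi(p_+)$.
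\item Each fixed point is the center of a holomorphic polydisc chart in which the action is linear and diagonal. The weights are positive at $X$ and negative at $Z$. Since $M$ is connected, $\phi$ has no other local extrema, so both signs occur along $Y$. In particular $n\geq 2$.
\item The sets $U=\{p\mid p_-=X\}$ and $U'=\{p\mid p_+=Z\}$ are open. Extending the linear charts along the flow identifies them, equivariantly and biholomorphically, with $T_XM$ and $T_ZM$.
\end{enumerate}

A holomorphic function $h$ has \emph{weight} $a$ if $h(\lambda\cdot p)=\lambda^ah(p)$ for $\lambda\in S^1$. On a $\C^*$-invariant open set, this identity then holds for all $\lambda\in\C^*$. By (3), $U\cong\C^n$ has coordinates $x_1,\dots,x_n$ of positive weights $a_1,\dots,a_n$, with $X$ as the origin. Put
\begin{align*}
D&=M\setminus U'=\{X\}\cup\{p\mid p_+\in Y\},\\
E&=M\setminus U=\{Z\}\cup\{p\mid p_-\in Y\}.
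\end{align*}
Then $D\cap E=Y$, and
\begin{equation}\label{orbits}
\text{every $\C^*$-orbit in $(D\cup E)\setminus\{X,Z\}$ meets every neighborhood of $Y$.}
\end{equation}
Inverting the action exchanges $(X,U,D)$ with $(Z,U',E)$. This is what we mean by ``symmetry'' below.

\subsection{Holomorphic functions near $Y$}

In a linear chart centered at $y\in Y$, let $u$, $v$ and $w$ be the groups of coordinates of negative, positive and zero weight. The next lemma is the usual local picture of a Morse--Bott flow.

\begin{lemma}\label{chart}
If $B$ is a small enough polydisc in this chart, centered at $y$, then $E\cap B=\{u=0\}$ and $D\cap B=\{v=0\}$.
\end{lemma}

\begin{proof}
We use maximum norms, and fix $\epsilon>0$ smaller than the radii of the chart. A point $(0,v,w)$ flows down to $(0,0,w)\in Y$, so it lies in $E$. The compact set $\{|u|=\epsilon,\ v=0,\ |w|\leq\epsilon\}$ consists of nonfixed points which flow up to $Y$, so it lies in the open set $U$. Hence $U$ contains $\{|u|=\epsilon,\ |v|\leq\delta,\ |w|\leq\epsilon\}$ for some $\delta\in(0,\epsilon)$. A point of the polydisc of radius $\delta$ with $u\neq0$ flows down into the latter set, so it lies in $U$. The claim about $D$ follows by symmetry.
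\end{proof}

From now on, $B$ denotes such a polydisc, centered at an arbitrary point $y\in Y$. By Lemma~\ref{chart} and (\ref{orbits}), $U\cap U'$ is dense in $M$. So holomorphic extensions from $U\cap U'$ are unique, and agree on overlaps.

\begin{lemma}\label{constant}
Let $h$ be a holomorphic function of weight $a$ on $U\cap U'$. If $h$ extends holomorphically near every point of $Y$, then $h$ is constant.
\end{lemma}

\begin{proof}
By (\ref{orbits}), the formula $h(p)=t^{-a}h(t\cdot p)$ extends $h$ to $M\setminus\{X,Z\}$. By Hartogs' theorem it extends to $M$, which is compact and connected.
\end{proof}

The nonconstant function $x_1$ is holomorphic on $B\setminus\{u=0\}$. If $Y$ had two or more negative weights, Hartogs' theorem would extend $x_1$ to every $B$, contradicting Lemma~\ref{constant}. So $u$ is a single coordinate, and by symmetry so is $v$. We write
$$-l=\text{the weight of }u,\qquad l'=\text{the weight of }v.$$
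These do not depend on $y$, since $Y$ is connected. By (\ref{orbits}), $D\setminus\{X\}$ is a smooth hypersurface. Moreover, every orbit in $(D\cap U)\setminus\{X\}$ contains a point $(u,0,w)$ of some $B$ with $u\neq 0$. Therefore
\begin{equation}\label{stab}
\text{every point of $(D\cap U)\setminus\{X\}$ has stabilizer $\Z_l$.}
\end{equation}

\begin{lemma}\label{invariant}
Let $h$ be an $S^1$-invariant holomorphic function on $B\setminus\{u=0\}$. Then $h$ extends holomorphically to $B$, and $h(u,0,w)$ does not depend on $u$. If $h$ has no zeros, neither does its extension.
\end{lemma}

\begin{proof}
In the Laurent expansion $h=\sum_{i\in\Z,\,j\geq0}c_{ij}(w)u^iv^j$, invariance leaves only the terms with $il=jl'$. These have $i\geq0$, and $i=0$ when $j=0$. For the last claim, extend $1/h$ as well.
\end{proof}

\section{The equation of $D$}

A \emph{unit} will mean a holomorphic function on $B$ without zeros.

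\begin{lemma}\label{equation}
The set $D\cap U$ has a reduced polynomial equation $f=0$, where $f$ has weight $l+l'$. On each $B$ we have $f=e\,v/u$ for some unit $e$.
\end{lemma}

\begin{proof}
By the Remmert--Stein theorem, $D$ is an analytic hypersurface at $X$. Let $F$ generate the ideal of its germ there. Group the Taylor series of $F$ by weight, $F=F_d+F_{d+1}+\cdots$ with $F_d\neq0$, and let $f$ be the polynomial $F_d$. For $p\in D$ near $X$ and $0<t\leq1$, we have $\sum_j t^jF_j(p)=F(t\cdot p)=0$, so $f(p)=0$. Thus $f=hF$ for some germ $h$, and comparing the terms of lowest weight gives $h(X)=1$. So $f$ is a reduced equation of $D$ near $X$, and by homogeneity on all of $U$.

On $B\setminus\{u=0\}$, the function $f/v$ is holomorphic, has no zeros, and has weight $d-l'$. Since $\Z_l$ fixes the points $(u,0,w)$, we get $d-l'=kl$ for an integer $k$. Then $u^kf/v$ is invariant, and by Lemma~\ref{invariant} it is a unit $e$. Thus
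$$f=e\,v/u^k.$$
The integer $k$ does not depend on $B$. Since $f$ is not constant, Lemma~\ref{constant} gives $k\geq1$.

By symmetry, $E\cap U'$ is the zero set of a weighted homogeneous polynomial $g$ on $U'$, and $g=e'u/v^{k'}$ on each $B$, with $e'$ a unit and $k'\geq1$. The function $1/(fg)$ is holomorphic on $U\cap U'$, and on $B$ it equals
$$u^{k-1}v^{k'-1}/(ee').$$
By Lemma~\ref{constant} it is a nonzero constant. Hence $k=k'=1$, and $d=l+l'$.
\end{proof}

\begin{proposition}\label{normal}
Assume $l\geq l'$. The coordinates on $U$ can be chosen so that one of the following holds:
\begin{enumerate}
\item $x_1,\dots,x_{n-1}$ have weight $l$, and $f=x_n$;
\item $x_1,\dots,x_n$ have weight $l=l'$, and $f=\frac12(x_1^2+\dots+x_n^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Case (1).} Suppose $f$ has a linear term, say $cx_n$ with $c\neq0$. As the weights are positive, $x_n$ occurs in no other monomial of $f$. So we may take $f$ as the last coordinate. For $i<n$, the $x_i$-axis then lies in $D$, and its nonzero points have stabilizer $\Z_{a_i}$. By (\ref{stab}), $a_i=l$.

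{\bf Case (2).} Suppose $f$ has no linear term. Then $f$ does not divide any $x_i$, so each $x_i$ is nonzero at some point of $D\cap U$. By (\ref{stab}), $l$ divides $a_i$. Every monomial of $f$ therefore has weight at least $2l$, while $f$ has weight $l+l'\leq 2l$. It follows that $l=l'$, and that $f$ is a quadratic form in the variables of weight $l$. Since $D\setminus\{X\}$ is smooth and $f$ is reduced, $f$ and $df$ have no common zero other than $X$. So $f$ is nondegenerate as a quadratic form on $\C^n$. In particular it involves every variable, so all $a_i$ equal $l$. A linear change of coordinates puts $f$ in the stated form.
\end{proof}

\section{Proof of Theorem~\ref{biho}}

\begin{proof}[Proof of Theorem~\ref{biho}]
The inverse of a standard action becomes standard when we exchange the first and last homogeneous coordinates. So by symmetry we may assume $l\geq l'$, and apply Proposition~\ref{normal}. In case (1), put $m=n-1$ and $N=\CP^n$. In case (2), put $m=n$ and $N=Q^n$, allowing $n=2$ for the moment. Let the circle act on $N\subset\CP^{m+1}$ as in Example~\ref{ex1} or \ref{ex2}. In both cases,
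$$\Phi=[1:x_1:\dots:x_m:f]$$
is an equivariant biholomorphism from $U$ onto $N\cap\{z_0\neq0\}$.

\smallskip
{\bf Step 1.} \emph{$\Phi$ extends holomorphically to $M$.} On $B\setminus\{u=0\}$, Lemma~\ref{equation} gives
$$\Phi=[u:ux_1:\dots:ux_m:ev].$$
For $i\leq m$, the function $ux_i$ is invariant. By Lemma~\ref{invariant}, it extends to $B$, and it has the same value at the center $y$ as at a point $p=(u,0,0)$ with $u\neq0$. Since $f(p)=0$ and $p\neq X$, we have $x_i(p)\neq0$ for some $i\leq m$. So $\Phi$ extends holomorphically near $y$. The first and last coordinates of $\Phi(y)$ vanish, so $\Phi(y)$ lies in the middle fixed component of $N$.

The functions $1/f$ and $x_i/f$, for $i\leq m$, are holomorphic on $U\cap U'$. They are also holomorphic on $B\cap U'=\{v\neq0\}$, where they equal $u/(ev)$ and $ux_i/(ev)$. Each has a weight, so they extend to $U'\setminus\{Z\}$ by (\ref{orbits}), and to $U'$ by Hartogs' theorem. Hence
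$$\Phi=[1/f:x_1/f:\dots:x_m/f:1]$$
extends to $U'$. As $M=U\cup U'\cup Y$, we obtain a holomorphic map $\Phi\colon M\to N$. It is $\C^*$-equivariant by continuity.

\smallskip
{\bf Step 2.} \emph{$\Phi$ is biholomorphic.} Take a linear chart of $N$ centered at $\Phi(y)$, and shrink $B$ so that $\Phi(B)$ lies in it. The weights of both charts are $(-l,l',0,\dots,0)$, so the Jacobian determinant of $\Phi$ in these charts is $S^1$-invariant. It has no zeros on $B\setminus\{u=0\}\subset U$. By Lemma~\ref{invariant}, it has no zeros on $B$.

The critical set of $\Phi$ is thus $\C^*$-invariant and disjoint from $U$ and from a neighborhood of $Y$. By (\ref{orbits}) it is contained in $\{Z\}$. A Jacobian determinant cannot have an isolated zero when $n\geq2$, so the critical set is empty. Since $M$ is compact, $\Phi$ is a covering map. Since $M$ is connected and $N$ is simply connected, $\Phi$ is biholomorphic.

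Finally, the action on $Q^2$ has four isolated fixed points, while $M$ has three fixed components. So $n\geq3$ in case (2).
\end{proof}

\section{Proof of Theorem~\ref{symp}}

For completeness we recall the argument of \cite[Section 5]{Li}, which is an application of Moser's method \cite{Mo}.

\begin{proof}[Proof of Theorem~\ref{symp}]
Let $\Phi\colon M\to N$ be given by Theorem~\ref{biho}, and let $\omega_N$ be the standard K\"ahler form. We have $H^2(N;\R)\cong\R$, and K\"ahler forms have positive integrals over compact complex curves. So we can scale $\omega_N$ by a positive constant to arrange $\Phi^*\omega_N-\omega=d\beta$. By averaging, we take $\beta$ to be $S^1$-invariant. For $0\leq s\leq1$, the form $\omega_s=\omega+s\,d\beta$ is a convex combination of invariant K\"ahler forms, hence is invariant and K\"ahler. The vector fields $\xi_s$ defined by $\iota_{\xi_s}\omega_s=-\beta$ are invariant. Their flow $\psi_s$ is therefore equivariant, and
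$$\frac{d}{ds}\psi_s^*\omega_s=\psi_s^*(d\iota_{\xi_s}\omega_s+d\beta)=0.$$
Hence $(\Phi\circ\psi_1)^*\omega_N=\omega$.
\end{proof}

\end{document}
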